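\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\begin{center}
{\Large\bf The sharp constant in Shephard's projection problem\\ in three dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 15pt

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract.} If no planar projection of a convex body $K\subset\R^3$ has larger area than the corresponding projection of a convex body $L$, then $V(K)\le\frac32V(L)$. The constant is attained only by a tetrahedron $L$ together with a truncated octahedron $K$. We deduce this from a sharp reverse form of Schneider's class reduction inequality. The main tool is the convexity of a cubic functional of the facet areas along certain exchanges of area among four facets.
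\end{minipage}
\end{center}
\vskip 15pt

\section{\bf Introduction}

Throughout, convex bodies in $\R^n$ are compact and have interior points, and no symmetry is assumed. We write $V(K)$ for the volume of a convex body $K$. The \emph{projection body} $\Pi K$ is the convex body whose support function at a unit vector $u$ is the $(n-1)$-dimensional volume of the orthogonal projection of $K$ onto $u^\perp$. Thus $\Pi K\subseteq\Pi L$ means that each shadow of $K$ is at most as large as the shadow of $L$ in the same direction.

In 1964, Shephard \cite{Shephard} asked whether $\Pi K\subseteq\Pi L$ implies $V(K)\le V(L)$ for centrally symmetric bodies. Petty \cite{Petty} and Schneider \cite{Schneider67} showed that the answer is negative for $n\ge3$, and that it is positive when $L$ is a zonoid. See \cite[Chapter 4]{Gardner} for the history of the problem.

In 1991, Ball \cite{Ball} proved that for arbitrary convex bodies in $\R^n$,
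\[\Pi K\subseteq\Pi L\quad\Longrightarrow\quad V(K)\le\tfrac32\sqrt n\,V(L),\]
and that the order $\sqrt n$ cannot be improved. This leaves the exact form of the question.

\medskip
\noindent\textbf{Problem.} Find the least constant $c_n$ such that $\Pi K\subseteq\Pi L$ implies $V(K)\le c_nV(L)$ for all convex bodies $K,L$ in $\R^n$, and find the extremal pairs.
\medskip

In the plane the hypothesis reads $K-K\subseteq L-L$, and the Brunn--Minkowski and Rogers--Shephard \cite{RS} inequalities give $c_2=\frac32$. To our knowledge, $c_n$ has not been determined for any $n\ge3$. We solve the problem for $n=3$.

\begin{theorem}\label{thm1}
Let $K$ and $L$ be convex bodies in $\R^3$ with $\Pi K\subseteq\Pi L$. Then
\[V(K)\le\frac32\,V(L),\]
with equality if and only if $L$ is a tetrahedron and $K$ is a translate of the truncated octahedron $\frac1{12V(L)}\Pi\Pi L$.
\end{theorem}

The problem is tied to Petty's affine invariant, which in $\R^3$ is
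\[P(L)=\frac{V(\Pi L)}{V(L)^2}.\]
In 2026, Chen, Feng, Li, Xi and Xu \cite{CFLXX} established the sharp bounds $\frac{3\pi^2}4\le P(L)\le18$. Feng, Hu, Liu and Xu \cite{FHLX} then showed that only tetrahedra attain the upper bound. The two bounds imply $c_3\le\sqrt{24}/\pi=1.559\ldots$, which is the best estimate we can draw from the literature. This argument loses a factor, since one bound is attained by ellipsoids and the other by tetrahedra.

Schneider's class reduction inequality \cite{Schneider87} states that $P(\Pi L)\le P(L)$. Theorem \ref{thm1} follows from its sharp reverse form.

\begin{theorem}\label{thm2}
Let $L$ be a convex body in $\R^3$. Then
\[P(\Pi L)\ge\frac49\,P(L),\]
with equality if and only if $L$ is a tetrahedron.
\end{theorem}

Saroglou \cite{Saroglou11} proved that $P(Z)\le8$ for all zonoids $Z$ in $\R^3$, and so $P(\Pi L)\le8$. The substance of Theorem \ref{thm2} is the following comparison between the deficit in his inequality and the deficit in $P(L)\le18$.

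\begin{theorem}\label{thm3}
Let $L$ be a convex body in $\R^3$ with $P(L)>16.65$. Then
\[8-P(\Pi L)\le\frac{11}{25}\big(18-P(L)\big).\]
\end{theorem}

What matters in the constants is that $\frac{11}{25}<\frac49$ and $16.65<\frac94\cdot\frac{3\pi^2}4$. In particular, an estimate in an unspecified neighborhood of the tetrahedron would not suffice. We must show that \emph{every} polytope with $P(L)>16.65$ is close to a tetrahedron, in an explicit sense. To do so, we connect the polytope to a tetrahedron by a path along which a certain cubic functional of the facet areas stays positive. We then show that this functional is negative at a fixed intermediate distance from the tetrahedra, so the path cannot reach that distance.

Section \ref{sec2} collects notation and the results we quote. The path is constructed in Section \ref{sec3}, and the estimate at the intermediate distance is proved in Section \ref{sec4}. Section \ref{sec5} bounds the volume of $\Pi\Pi L$ from below for polytopes close to a tetrahedron. The three theorems are proved in Section \ref{sec6}.

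\section{\bf Preliminaries}\label{sec2}

For the standard facts below we refer to \cite{Gardner,SchneiderBook}.

We write $[x,y,z]$ for the determinant of $x,y,z\in\R^3$, and $\pos$ for the positive hull. A family of vectors is in \emph{general position} if any three of its members are linearly independent.

Let $K,M$ be convex bodies in $\R^3$. The mixed volume $V(K,K,M)$ is monotone in $M$ and satisfies
\begin{equation}\label{adjoint}
V(K,K,\Pi M)=V(M,M,\Pi K).
\end{equation}
Minkowski's inequality is
\begin{equation}\label{mink}
V(K,K,M)^3\ge V(K)^2V(M),
\end{equation}
and equality holds in it exactly when $K$ and $M$ are homothetic. The operator $\Pi$ is translation invariant and continuous in the Hausdorff metric, and $\Pi(\phi K)=|\det\phi|\,\phi^{-t}\Pi K$ for $\phi\in\mathrm{GL}(3)$.

The \emph{area vector} of a facet of a polytope is its outer unit normal multiplied by its area. The area vectors of a polytope sum to zero. Polytopes whose area vectors are in general position are dense among convex bodies, as one sees by circumscribing polytopes with generic normals.

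For a finite family $X=(x_1,\dots,x_N)$ of vectors in $\R^3$, put
\[T(X)=\sum_{i<j<k}\big|[x_i,x_j,x_k]\big|,\qquad
T^*(X)=\frac1{48}\sum_{i_1,\dots,i_6=1}^N\big|[x_{i_1}\times x_{i_2},\,x_{i_3}\times x_{i_4},\,x_{i_5}\times x_{i_6}]\big|.\]
If $X$ consists of the area vectors of a polytope $L$, then $\Pi L$ is a translate of the zonotope $\sum_i[0,x_i]$, and $\Pi\Pi L$ is a translate of $\sum_{i<j}[0,2x_i\times x_j]$. The volume formula for zonotopes gives
\begin{equation}\label{volumes}
V(\Pi L)=T(X),\qquad P(\Pi L)=\frac{8T^*(X)}{T(X)^2}.
\end{equation}

Let $\Gamma(x,y,z)$ be the area of $\pos(x,y,z)\cap\mathbb S^2$ divided by $4\pi$. We use the following three known results.

\begin{lemma}[Chen--Feng--Li--Xi--Xu, \cite{CFLXX}]\label{cflxx}
Every convex body $L$ in $\R^3$ satisfies $\frac{3\pi^2}4\le P(L)\le18$. If $L$ is a polytope with area vectors $x_1,\dots,x_N$, then
\begin{equation}\label{nine}
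V(\Pi L)-2\sum_{i<j<k}\Gamma(x_i,x_j,x_k)\big|[x_i,x_j,x_k]\big|\le9V(L)^2.
\end{equation}
\end{lemma}

The two bounds are Theorems 1.1 and 1.2 of \cite{CFLXX}, and \eqref{nine} comes from Section 5 there. They are restated in \cite[Sections 1 and 2]{FHLX}. In the notation of the latter paper, the sum in \eqref{nine} is $b/6$, and \eqref{nine} combines $V(\Pi L)=b/3+c$ with $c\le9V(L)^2$.

\begin{lemma}[Feng--Hu--Liu--Xu, {\cite[Theorem 1.2]{FHLX}}]\label{fhlx}
A convex body $L$ in $\R^3$ has $P(L)=18$ only if it is a tetrahedron.
\end{lemma}

\begin{lemma}[Loomis--Whitney, \cite{LW}]\label{lw}
If $|[a_1,a_2,a_3]|=1$, then every finite family $X=(x_i)$ satisfies
\[T(X)^2\le\prod_{k=1}^3\ \sum_{i<j}\big|[x_i,x_j,a_k]\big|.\]
\end{lemma}

This is the Loomis--Whitney inequality for the zonotope $\sum_i[0,x_i]$, written in the basis $a_1,a_2,a_3$.

\section{\bf Balanced families}\label{sec3}

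\subsection{A cubic functional}

A finite family of vectors in $\R^3$ is \emph{balanced} if its sum is zero. Zero vectors are discarded whenever they occur. A vector $v$ is \emph{generic} for a family if it is not in the linear span of any two members.

\begin{definition}
For a balanced family $X=(x_i)$ and a generic vector $v$, put
\[\tau(X)=\sum_{\substack{i<j<k\\ v\in\pos(x_i,x_j,x_k)}}\big|[x_i,x_j,x_k]\big|.\]
\end{definition}

The next lemma is an instance of the balancing argument behind the fan displacement rule \cite{FS}.

\begin{lemma}\label{indep}
The number $\tau(X)$ does not depend on $v$.
\end{lemma}

\begin{proof}
Consider the planes spanned by pairs of members of $X$. Join two generic vectors by a path that crosses these planes transversally, one at a time, and avoids the lines $\R x_i$. At a crossing point $w$, a triple enters or leaves the sum only if $w\in\pos(x_i,x_j)$ for one of its pairs, and that pair is unique. Fix such a pair, ordered so that the path crosses towards $x_i\times x_j$. The triples with $[x_i,x_j,x_k]>0$ enter, and those with $[x_i,x_j,x_k]<0$ leave. The net change is $\sum_k[x_i,x_j,x_k]=0$.
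\end{proof}

Averaging over $v\in\mathbb S^2$ shows that $\tau(X)$ is the sum in \eqref{nine}. So, if $X$ is the family of area vectors of $L$, then
\begin{equation}\label{nine2}
T(X)-2\tau(X)\le9V(L)^2.
\end{equation}

Clearly $\tau$ does not change if two members pointing in the same direction are replaced by their sum. For other subdivisions we have monotonicity.

\begin{lemma}\label{split}
Let $X'$ arise from a balanced family $X$ by replacing a member $x$ with finitely many vectors whose sum is $x$. Then $\tau(X)\le\tau(X')$.
\end{lemma}

\begin{proof}
A cone generated by three independent vectors, one of which is $x$, is closed and does not contain $-x$. Take $v$ generic for both families and sufficiently close to $-x$. Then no triple containing $x$ contributes to $\tau(X)$. Hence every nonzero term of $\tau(X)$ is also a term of $\tau(X')$.
\end{proof}

\begin{example}\label{eight}
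Let $a_0+a_1+a_2+a_3=0$ and $|[a_1,a_2,a_3]|=1$. Let $\theta_0,\dots,\theta_3\in[0,1]$ have sum $\Theta$, and put $w_i=1-\theta_i$ and $c_i=\Theta-\theta_i$. The eight vectors $w_ia_i$, $-c_ia_i$ form a balanced family $Y$, and
\begin{equation}\label{eq8}
\tau(Y)\le1+\frac38\Theta^2(1+\Theta).
\end{equation}

To see this, take $v=\sum_jja_j$. For each $l$ we have $v=\sum_{j\ne l}(j-l)a_j$, and therefore
\[\tau(Y)=w_1w_2w_3+c_0w_2w_3+c_0c_1w_3+c_0c_1c_2.\]
Write $p(t)=\prod_i(t-\theta_i)=t^4-\Theta t^3+e_2t^2-e_3t+e_4$. Since $w_i-c_i=1-\Theta$ for all $i$, the product $(1-\Theta)\tau(Y)$ telescopes to $p(1)-p(\Theta)$. This gives the polynomial identity $\tau(Y)=1+e_2(1+\Theta)-e_3$. Now \eqref{eq8} follows from $e_2\le\frac38\Theta^2$ and $e_3\ge0$.

Taking all $\theta_i=0$, we also obtain $\tau(a_0,a_1,a_2,a_3)=1$.
\end{example}

\subsection{Convexity along exchanges}

We now keep the directions of the vectors fixed and vary their lengths. Moving towards a vertex of a polyhedron of weights along directions of convexity is the pipage technique of Ageev and Sviridenko \cite{AS}. Liu, Sun and Xiong \cite{LSX} used an argument of this kind, along the edge directions of a matroid polytope, for polynomials in cone-volumes. Here the family must remain balanced, so four lengths are changed at once.

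Let $X=(x_1,\dots,x_N)$ be balanced and in general position. Suppose that there are positive multiples $z_i$ of $x_i$, $i=1,\dots,4$, with
\begin{equation}\label{circuit}
z_1+z_2=z_3+z_4.
\end{equation}
Define the balanced family
\[X(s)=(x_1+sz_1,\ x_2+sz_2,\ x_3-sz_3,\ x_4-sz_4,\ x_5,\dots,x_N),\qquad s\in I,\]
where $I$ is the compact interval on which each member is a nonnegative multiple of the original one.

\begin{lemma}\label{convex}
If $\rho\ge\frac16$, then $\tau(X(s))-\rho T(X(s))$ is a convex function of $s\in I$.
\end{lemma}

\begin{proof}
By \eqref{circuit}, any three of the $z_i$ have the same absolute determinant $D>0$. Write $x\in\R^3$ as $x=y_1z_1+y_2z_2-y_3z_3-y_4z_4$. The $y_i$ are determined up to a common additive constant, and
\[\big|[z_i,z_j,x]\big|=D|y_k-y_l|\qquad\text{for }\{i,j,k,l\}=\{1,2,3,4\}.\]
Put $\varepsilon_1=\varepsilon_2=1$ and $\varepsilon_3=\varepsilon_4=-1$, and define
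\begin{align*}
E(x)&=\sum_{i\in\{1,2\}}\sum_{j\in\{3,4\}}|y_i-y_j|-|y_1-y_2|-|y_3-y_4|,\\
\beta(x)&=\max\big\{0,\ \min(y_1,y_2)-\max(y_3,y_4)\big\}.
\end{align*}

\textbf{Step 1.} Both $T$ and $\tau$ are multi-affine in the lengths of the vectors. Hence
\begin{equation}\label{T2}
\frac{d^2}{ds^2}T(X(s))=2\sum_{x\in X(s)}\sum_{i<j}\varepsilon_i\varepsilon_j\big|[z_i,z_j,x]\big|=-2D\sum_{x\in X(s)}E(x).
\end{equation}
The second derivative of $\tau(X(s))$ is the same double sum, restricted to the terms with $v\in\pos(z_i,z_j,x)$. We choose the generic vector $v$ outside the pointed cone $\pos(z_1,\dots,z_4)$, which is the support of $\beta$.

Fix $x\in X(s)$. The condition $v\in\pos(z_i,z_j,x)$ says that the ray $v-tx$, $t\ge0$, crosses the cone $\pos(z_i,z_j)$. Since $v$ is generic, the ray misses the lines $\R z_i$. The function $\beta$ is locally linear off the six cones $\pos(z_i,z_j)$. It has a convex crease on each of the four cones with $\varepsilon_i\ne\varepsilon_j$, which bound its support, and a concave crease on each of the other two. When the ray crosses $\pos(z_i,z_j)$, the slope of $t\mapsto\beta(v-tx)$ jumps by $-\varepsilon_i\varepsilon_j|[z_i,z_j,x]|/D$. The initial slope is $0$ and the final slope is $\beta(-x)$. Adding the jumps, we get
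\begin{equation}\label{tau2}
\frac{d^2}{ds^2}\tau(X(s))=-2D\sum_{x\in X(s)}\beta(-x).
\end{equation}

\textbf{Step 2.} Consider the linear form $\ell(x)=y_1+y_2-y_3-y_4$. We claim that
\begin{equation}\label{Ebound}
E(x)\ge|\ell(x)|+2\beta(x)+2\beta(-x).
\end{equation}
We may assume that $y_1\ge y_2$ and $y_3\ge y_4$. If $y_2\ge y_3$, then both sides equal $4(y_2-y_3)+(y_1-y_2)+(y_3-y_4)$. The case $y_4\ge y_1$ is symmetric. In the remaining case, $\beta(x)=\beta(-x)=0$ and $E(x)=|y_1-y_3|+|y_2-y_4|\ge|\ell(x)|$. This proves \eqref{Ebound}.

Also, $\max\{0,-\ell(x)\}\ge2\beta(-x)$. Since $X(s)$ is balanced, summing over its members gives
\[\sum|\ell(x)|=2\sum\max\{0,-\ell(x)\}\ge4\sum\beta(-x).\]
Together with \eqref{Ebound}, this yields $\sum E(x)\ge6\sum\beta(-x)\ge0$. The lemma now follows from \eqref{T2} and \eqref{tau2}.
\end{proof}

\begin{theorem}\label{path}
Let $\rho\ge\frac16$, and let $X$ be a balanced family in general position with $\tau(X)>\rho T(X)$. Then $X$ can be deformed continuously, through balanced families satisfying $\tau>\rho T$, into a family with exactly four nonzero members.
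\end{theorem}

\begin{proof}
Suppose that $X$ has at least five members. By Carath\'eodory's theorem and general position, four of them have positive multiples $b_1,\dots,b_4$ with sum zero. Write a fifth member as $x=\sum_i\eta_ib_i$. The $\eta_i$ are distinct by general position, say $\eta_1>\eta_2>\eta_3>\eta_4$. Then
\[x+(\eta_3-\eta_4)b_4=(\eta_1-\eta_3)b_1+(\eta_2-\eta_3)b_2,\]
which is a relation of the form \eqref{circuit}.

By Lemma \ref{convex}, on one of the two parts into which $0$ divides $I$, the function $\tau-\rho T$ is never below its value at $0$. Follow this part to its endpoint, where at least one member vanishes. The remaining family is balanced, is in general position, and has $\tau>\rho T$. In particular it spans $\R^3$, so it has at least four members. We repeat the procedure until only four are left.
\end{proof}

\section{\bf Maximal partitions}\label{sec4}

\begin{definition}
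Let $X$ be a balanced family spanning $\R^3$. For a partition of $X$ into four classes $C_0,\dots,C_3$, let $a_i$ be the sum of the members of $C_i$. Define $m(X)$ as the maximum of $|[a_1,a_2,a_3]|$ over all such partitions. A partition attaining it is called \emph{maximal}.
\end{definition}

The function $m$ is positive and continuous. Like $T$ and $\tau$, it is homogeneous of degree three. The ratio $T/m$ equals $4$ for the area vectors of a tetrahedron, and it will measure the distance from the tetrahedra.

Suppose that $m(X)=1$, and fix a maximal partition. Since $a_0+\dots+a_3=0$, any three of the $a_i$ have absolute determinant $1$. A triple of members of $X$ is \emph{transversal} if it meets three different classes. Let $T_l$ be the part of the sum $T(X)$ coming from the transversal triples that miss $C_l$, and let $S'$ be the part coming from the non-transversal triples. Put
\[S=T(X)-4,\qquad A_{ij}=\sum_{\{x,x'\}\subseteq C_i}\big|[x,x',a_j]\big|,\qquad A_i=\sum_{j\ne i}A_{ij}.\]
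The triangle inequality gives $T_l\ge1$ and $S'\ge\sum_iA_i$. As $T(X)=\sum_lT_l+S'$, we obtain
\begin{equation}\label{basic}
\sum_iA_i\le S'\le S,\qquad 1\le T_l\le1+S-S'.
\end{equation}

\begin{lemma}\label{quad}
If $m(X)=1$, then
\[1\le\tau(X)\le1+\frac3{32}S^2\Big(1+\frac S2\Big).\]
\end{lemma}

\begin{proof}
The lower bound follows from Lemma \ref{split}, since $X$ is a subdivision of $(a_0,\dots,a_3)$. For the upper bound, write $x=\sum_{j=0}^3y_j(x)a_j$. The differences $y_j-y_k$ are well defined linear forms.

\textbf{Step 1.} We compare $X$ with the family of Example \ref{eight}.

Let $x\in C_i$ and $j\ne i$. Moving $x$ to $C_j$ multiplies the determinant of the three class sums other than $a_j$ by $1-(y_i-y_j)(x)$. By maximality, $y_i(x)\ge y_j(x)$. Put $y^*(x)=\max_{j\ne i}y_j(x)$. Then
\begin{equation}\label{decomp}
x=(y_i-y^*)(x)\,a_i+\sum_{l\ne i}(y^*-y_l)(x)\,(-a_l),
\end{equation}
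and all coefficients are nonnegative. The sum of \eqref{decomp} over $C_i$ is $a_i$, and the only linear relations among the $a_j$ are the multiples of $\sum_ja_j=0$. So there is a number $\theta_i\in[0,1]$ with
\begin{equation}\label{theta}
\sum_{x\in C_i}(y_i-y^*)(x)=1-\theta_i,\qquad\sum_{x\in C_i}(y^*-y_l)(x)=\theta_i\quad(l\ne i).
\end{equation}
Subdivide every member of $X$ according to \eqref{decomp}, and add up the vectors that point in the same direction. The result is the family $Y$ of Example \ref{eight}. By Lemma \ref{split},
\begin{equation}\label{tauTheta}
\tau(X)\le1+\frac38\Theta^2(1+\Theta),\qquad\Theta=\sum_i\theta_i.
\end{equation}

\textbf{Step 2.} We show that $A_i\ge2\theta_i$.

Take $i=0$ and write $\theta=\theta_0$. Divide $C_0$ into three groups according to an index $k\in\{1,2,3\}$ with $y^*(x)=y_k(x)$. Let $b_1,b_2,b_3$ be the sums of the groups, so that $b_1+b_2+b_3=a_0$. For distinct $k,l\in\{1,2,3\}$, put
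\[u_k=(y_0-y_k)(b_k),\qquad M_{kl}=(y_k-y_l)(b_k)\ge0.\]
By \eqref{theta},
\begin{equation}\label{columns}
\sum_ku_k=1-\theta,\qquad\sum_{k\ne l}M_{kl}=\theta\quad(l=1,2,3).
\end{equation}

Let $\{j,k,l\}=\{1,2,3\}$. Write $x\wedge x'$ for the determinant of the images of $x$ and $x'$ under the map $(y_0-y_k,\,y_0-y_l)\colon\R^3\to\R^2$. Then $|x\wedge x'|=|[x,x',a_j]|$. The images of $a_0$, $b_k$ and $b_l$ are $(1,1)$, $(u_k,u_k+M_{kl})$ and $(u_l+M_{lk},u_l)$. By the triangle inequality,
\begin{align*}
A_{0j}&\ge b_l\wedge b_j+b_j\wedge b_k+b_l\wedge b_k=b_l\wedge a_0+a_0\wedge b_k-b_l\wedge b_k\\
&=M_{lk}+M_{kl}-u_lM_{kl}-u_kM_{lk}-M_{kl}M_{lk}.
\end{align*}
Summing over $j$ and using \eqref{columns}, we find
\[A_0\ge3\theta-\theta(1-\theta)-(M_{12}M_{21}+M_{13}M_{31}+M_{23}M_{32}).\]
The last bracket is affine in each column $(M_{kl})_{k\ne l}$. Subject to \eqref{columns}, it therefore attains its maximum when each column has one entry $\theta$ and one entry $0$. In that case at most one of its three products is nonzero. So the bracket is at most $\theta^2$, and $A_0\ge2\theta$.

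By \eqref{basic} and Step 2, $\Theta\le S/2$. Inserting this in \eqref{tauTheta} completes the proof.
\end{proof}

Lemma \ref{quad} says nothing useful when $S$ is large. Theorem \ref{path} lets us exclude that case.

\begin{theorem}\label{close}
Let $X$ be a balanced family in general position with $\tau(X)>\frac{17}{74}T(X)$. Then
\[T(X)<\Big(4+\frac{12}{25}\Big)m(X).\]
\end{theorem}

\begin{proof}
Consider any balanced spanning family with $m=1$ and $S=\frac{12}{25}$. By Lemma \ref{quad},
\[\tau\le1+\frac3{32}\cdot\frac{144}{625}\cdot\frac{31}{25}<1.027,\qquad\text{while}\qquad\frac{17}{74}T=\frac{17}{74}\cdot\frac{112}{25}>1.029.\]
By homogeneity, no balanced family with $\tau>\frac{17}{74}T$ has $T/m=4+\frac{12}{25}$.

Apply Theorem \ref{path} with $\rho=\frac{17}{74}>\frac16$. All families on the path span $\R^3$, so $T/m$ is continuous along it. This ratio equals $4$ at the end of the path and never takes the value $4+\frac{12}{25}$. Hence it is below that value at $X$.
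\end{proof}

\section{\bf Inequalities for six vectors}\label{sec5}

For $x_1,\dots,x_6\in\R^3$, we abbreviate
\[(ijk|lpq)=\big|[x_i,x_j,x_k]\,[x_l,x_p,x_q]\big|,\qquad(ij|kl|pq)=\big|[x_i\times x_j,\,x_k\times x_l,\,x_p\times x_q]\big|.\]
Let $\Sigma_{10}$ be the sum of the first expression over the ten partitions of $\{1,\dots,6\}$ into two triples. Let $\Sigma_{15}$ be the sum of the second over the fifteen partitions into three pairs. Put
\[\delta(x_1,\dots,x_6)=2\Sigma_{10}-\Sigma_{15}.\]
Symmetrizing the sums that define $T^2$ and $T^*$, we obtain for any family $X=(x_1,\dots,x_N)$ that
\begin{equation}\label{sym}
T(X)^2-T^*(X)=\frac1{720}\sum_{i_1,\dots,i_6=1}^N\delta(x_{i_1},\dots,x_{i_6}).
\end{equation}
Saroglou \cite{Saroglou11} used such a symmetrization to prove $T^*\le T^2$. We need estimates in the other direction.

\begin{lemma}\label{sixa}
For all $x_1,\dots,x_6\in\R^3$, we have $\delta\le\Sigma_{10}$.
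\end{lemma}

\begin{proof}
Let $z_1+\dots+z_4=0$ be the relation among $x_1,\dots,x_4$ given by Cramer's rule. Thus $z_i=\pm[x_j,x_k,x_l]x_i$ and $z_i+z_j=\pm(x_i\times x_j)\times(x_k\times x_l)$ for $\{i,j,k,l\}=\{1,2,3,4\}$. Taking the inner product of $2z_i=\sum_{j\ne i}(z_i+z_j)$ with $x_5\times x_6$, we get
\[2\,(i56|jkl)\le(12|34|56)+(13|24|56)+(14|23|56).\]
Sum over $i$, and then over the fifteen pairs that can play the role of $\{5,6\}$. The result is $12\Sigma_{10}\le12\Sigma_{15}$.
\end{proof}

\begin{lemma}\label{sixb}
For all $x_1,\dots,x_6\in\R^3$,
\[\delta\le(134|256)+(234|156)+6(125|346)+6(126|345).\]
\end{lemma}

\begin{proof}
Both sides are continuous, and a linear map $\phi$ multiplies both by $(\det\phi)^2$. So we may assume that $x_1,x_3,x_5$ are the standard basis vectors. Let $(g_{ij})$ be the matrix with columns $x_2,x_4,x_6$. Its determinant is $d=\sum u_i-\sum v_j$, where
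\begin{align*}
u_1&=g_{11}g_{22}g_{33},&u_2&=g_{12}g_{23}g_{31},&u_3&=g_{13}g_{21}g_{32},\\
v_1&=g_{11}g_{23}g_{32},&v_2&=g_{22}g_{13}g_{31},&v_3&=g_{33}g_{12}g_{21}.
\end{align*}
The nine products of an entry with its cofactor are the numbers $u_i-v_j$. Hence
\begin{align*}
\Sigma_{10}&=|d|+\sum_{i,j}|u_i-v_j|,\\
\Sigma_{15}&=\sum_{i<j}\big(|u_i-u_j|+|v_i-v_j|\big)+\sum_{i,j}|d-u_i+v_j|.
\end{align*}
In $\Sigma_{15}$, the first sum comes from the six partitions that pair each basis vector with a column, and the second from the other nine. Moreover,
\begin{align*}
(134|256)+(234|156)&=|u_3-v_1|+|u_2-v_1|,\\
(125|346)+(126|345)&=|u_3-v_3|+|u_2-v_3|.
\end{align*}

We prove the inequality for arbitrary real $u_i,v_j$. All expressions above are unchanged when the same constant is added to these six numbers, so we may take $(u_1,u_2,u_3)=(u,e,-e)$. Put $p_j=\max(|v_j|,|e|)$. Then $|e-v_j|+|e+v_j|=2p_j$, and the assertion becomes $\delta\le2p_1+12p_3$. We have
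\begin{align*}
\Sigma_{10}&=|u-v_1-v_2-v_3|+\sum_j|u-v_j|+2\sum_jp_j,\\
\Sigma_{15}&\ge2|u|+2|e|+2\sum_{i<j}\max(|v_i|,|v_j|)+2\sum_{i<j}|u-v_i-v_j|.
\end{align*}
Pairing the terms whose arguments differ by $v_3$ shows that
\[|u-v_1-v_2-v_3|+\sum_j|u-v_j|-|u|-\sum_{i<j}|u-v_i-v_j|\le4|v_3|.\]
Furthermore, $\max(|v_1|,|v_2|)\ge p_2-|e|$, and $\max(|v_j|,|v_3|)\ge p_j-p_3+|v_3|$ for $j=1,2$. Consequently,
\begin{align*}
\delta&\le8|v_3|+4(p_1+p_2+p_3)-2|e|-2\big(p_1+2p_2-2p_3+2|v_3|-|e|\big)\\
&=2p_1+8p_3+4|v_3|\le2p_1+12p_3.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{local}
Let $X$ be a balanced family spanning $\R^3$, with $m(X)=1$ and $S=T(X)-4\le\frac{12}{25}$. Then
\[T(X)^2-T^*(X)\le\frac{461}{150}\,S.\]
\end{theorem}

\begin{proof}
Fix a maximal partition, and keep the notation of Section \ref{sec4}. The \emph{type} of a sequence of six members of $X$, with repetitions allowed, is the list of the nonzero numbers of its terms in the four classes, in decreasing order. For triples $B,B'$, define a symmetric weight by
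\[\omega(B,B')=\begin{cases}
6,&\text{if neither is transversal},\\
1,&\text{if exactly one is transversal and the joint type is }(3,1,1,1),\\
\frac12,&\text{if exactly one is transversal and the joint type is }(2,2,1,1)\text{ or }(4,1,1),\\
0,&\text{otherwise}.
\end{cases}\]

\textbf{Step 1.} We show that any sequence of six members of $X$ satisfies
\begin{equation}\label{weights}
\delta\le\sum\omega(B,B')\,(B|B'),
\end{equation}
where the sum runs over its ten partitions into two triples. Write $i\sim j$ if the $i$th and $j$th terms lie in the same class.

For the type $(3,1,1,1)$, exactly one triple of each partition is transversal. So \eqref{weights} is Lemma \ref{sixa}.

For the types $(2,2,1,1)$ and $(4,1,1)$, label the terms so that $1\sim2$ and $3\sim4$. Average Lemma \ref{sixb} with the inequality obtained by interchanging the pairs $\{1,2\}$ and $\{3,4\}$. This gives
\[\delta\le\tfrac12\big((134|256)+(234|156)+(123|456)+(124|356)\big)+6(125|346)+6(126|345).\]
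Each of the first four partitions has exactly one transversal triple, and the last two have none. So \eqref{weights} holds.

The remaining types are $(6)$, $(5,1)$, $(4,2)$, $(3,3)$, $(3,2,1)$ and $(2,2,2)$. For each of them we can label the terms so that $1\sim2$, $3\sim4$, and either $5\sim1$ or $5\sim6$. Then no triple appearing in Lemma \ref{sixb} is transversal, and \eqref{weights} follows again.

\textbf{Step 2.} Substituting \eqref{weights} in \eqref{sym}, we obtain
\[T^2-T^*\le\frac12\sum_{B,B'}\omega(B,B')\,|\det B|\,|\det B'|,\]
where $B$ and $B'$ range independently over the three-element subfamilies of $X$. The pairs with no transversal triple contribute $3S'^2$.

Suppose that $B$ has two members in $C_i$ and one in another class $C_j$, and that $B'$ is transversal. The weight is $\frac12$ if $B'$ misses $C_i$, it is $1$ if $B'$ misses $C_j$, and it is $0$ in the other two cases. If instead $B\subseteq C_i$, the weight is $1$ when $B'$ misses $C_i$, and it is $\frac12$ in the other three cases. Hence
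\begin{equation}\label{sum}
T^2-T^*\le\Big(\frac32S'+\sum_iT(C_i)\Big)\max_lT_l+3S'^2.
\end{equation}
By Lemma \ref{lw}, the arithmetic-geometric mean inequality and \eqref{basic},
\[\sum_iT(C_i)\le\sum_i\Big(\frac{A_i}3\Big)^{3/2}\le S'\sqrt{\frac S{27}}\le\frac2{15}S'.\]
Since $S'\le S\le1$, \eqref{basic} also gives $S'\max_lT_l\le S'+S'(S-S')\le S$. So the right side of \eqref{sum} is at most $\big(\frac32+\frac2{15}+\frac{36}{25}\big)S=\frac{461}{150}S$.
\end{proof}

\section{\bf Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec6}

We take the theorems in reverse order.

\begin{proof}[Proof of Theorem \ref{thm3}]
By approximation, we may assume that $L$ is a polytope whose family $X$ of area vectors is in general position. After a dilation, $m(X)=1$. Write $T$, $T^*$, $\tau$ for the values at $X$, and let $S=T-4$.

\textbf{Step 1.} By the hypothesis, \eqref{volumes} and \eqref{nine2},
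\[T>16.65\,V(L)^2\ge1.85\,(T-2\tau).\]
Hence $\tau>\frac{17}{74}T$, and Theorem \ref{close} gives $S<\frac{12}{25}$.

\textbf{Step 2.} By Lemma \ref{quad},
\[0\le4(\tau-1)\le\frac38\cdot\frac{12}{25}\cdot\frac{31}{25}\,S=0.2232\,S.\]
It follows that $T-4\tau\ge0.7768\,S$ and $0<2T-4\tau\le4+2S\le T^2/4$. Using \eqref{nine2} once more, we get
\[1-\frac{P(L)}{18}=1-\frac T{18V(L)^2}\ge\frac{T-4\tau}{2T-4\tau}\ge3.1072\,\frac S{T^2}.\]

\textbf{Step 3.} By \eqref{volumes} and Theorem \ref{local},
\[1-\frac{P(\Pi L)}8=\frac{T^2-T^*}{T^2}\le\frac{461}{150}\cdot\frac S{T^2}.\]
Since $\frac{461}{150}<3.074<0.99\cdot3.1072$, we conclude that
\[1-\frac{P(\Pi L)}8\le0.99\Big(1-\frac{P(L)}{18}\Big),\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $P(L)\le16.65$, then Lemma \ref{cflxx}, applied to $\Pi L$, gives
\[P(\Pi L)\ge\frac{3\pi^2}4>7.4\ge\frac49P(L).\]
If $P(L)>16.65$, then Theorem \ref{thm3} and the bound $P(L)\le18$ give
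\[P(\Pi L)\ge\frac49P(L)+\frac1{225}\big(18-P(L)\big)\ge\frac49P(L).\]
Equality forces $P(L)=18$, and then $L$ is a tetrahedron by Lemma \ref{fhlx}. Conversely, a tetrahedron has $P(L)=18$ and $P(\Pi L)=8$, as computed in Example \ref{extremal} below.
\end{proof}

\begin{example}\label{extremal}
Let $L$ be the tetrahedron with vertices
\[q_1=(1,1,1),\quad q_2=(1,-1,-1),\quad q_3=(-1,1,-1),\quad q_4=(-1,-1,1).\]
Its volume is $\frac83$, and its area vectors are $-2q_i$. So $V(\Pi L)=128$, and the support function of $\Pi L$ is $h(u)=\sum_i|q_i\cdot u|$. This function is even in each coordinate. For $u$ with nonnegative coordinates,
\[h(u)\ge q_1\cdot u-(q_2+q_3+q_4)\cdot u=2q_1\cdot u.\]
Hence $h(u)\ge2\|u\|_1$ for all $u$.

Let $K$ be the truncated octahedron whose vertices are the permutations of $(0,\pm\frac12,\pm1)$. Its volume is $4$, and $\Pi\Pi L=32K=12V(L)K$. In particular, $P(L)=18$ and $P(\Pi L)=8$. The area vectors of $K$ are the eight vectors $\pm\frac34q_i$ and the six vectors of length $\frac12$ along the coordinate axes. So the support function of $\Pi K$ is
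\[\frac34h(u)+\frac12\|u\|_1\le h(u).\]
Thus $\Pi K\subseteq\Pi L$ and $V(K)=\frac32V(L)$. The inclusion is also a special case of Saroglou's theorem \cite{Saroglou15} that $\Pi\Pi Z\subseteq8V(Z)Z$ for origin-symmetric zonoids $Z$ in $\R^3$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm1}]
As in \cite{Petty,Schneider67}, we test the hypothesis against a zonoid, here $\Pi\Pi L$. By \eqref{adjoint} and monotonicity,
\[V(K,K,\Pi\Pi L)=V(\Pi L,\Pi L,\Pi K)\le V(\Pi L).\]
So \eqref{mink} yields $V(K)^2V(\Pi\Pi L)\le V(\Pi L)^3$. By Theorem \ref{thm2},
\[\frac{V(K)^2}{V(L)^2}\le\frac{P(L)}{P(\Pi L)}\le\frac94.\]

Suppose that equality holds. Then $L$ is a tetrahedron by Theorem \ref{thm2}, and $K$ is homothetic to $\Pi\Pi L$ by the equality case of \eqref{mink}. The ratio of homothety is fixed by $V(K)=\frac32V(L)$. By Example \ref{extremal} and the relation $\Pi\Pi(\phi L)=|\det\phi|\,\phi\,\Pi\Pi L$, this ratio is $\frac1{12V(L)}$. Conversely, the affine images of the pair in Example \ref{extremal} satisfy the hypothesis and give equality.
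\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. A. Ageev and M. I. Sviridenko, \emph{Pipage rounding: a new method of constructing algorithms with proven performance guarantee}, J. Comb. Optim. \textbf{8} (2004), 307--328.

\bibitem{Ball} K. Ball, \emph{Shadows of convex bodies}, Trans. Amer. Math. Soc. \textbf{327} (1991), 891--901.

\bibitem{CFLXX} Chen, Feng, Li, Xi and Xu, paper on Petty's conjectured projection inequality and its reverse in dimension three, 2026. Cited here as quoted in \cite{FHLX}, where it is reference 6.

\bibitem{FHLX} Y. Feng, S. Hu, W. Liu and L. Xu, \emph{On the reverse projection inequality}, arXiv:2610.13953.

\bibitem{FS} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997), 335--353.

\bibitem{Gardner} R. J. Gardner, \emph{Geometric Tomography}, 2nd ed., Cambridge University Press, 2006.

\bibitem{LSX} Y. Liu, Q. Sun and G. Xiong, \emph{A matroid polytope approach to sharp affine isoperimetric inequalities for volume decomposition functionals}, arXiv:2404.09152.

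\bibitem{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.

\bibitem{Petty} C. M. Petty, \emph{Projection bodies}, Proc. Colloquium on Convexity (Copenhagen, 1965), K{\o}benhavns Univ. Mat. Inst., 1967, 234--241.

\bibitem{RS} C. A. Rogers and G. C. Shephard, \emph{The difference body of a convex body}, Arch. Math. \textbf{8} (1957), 220--233.

\bibitem{Saroglou11} C. Saroglou, \emph{Volumes of projection bodies of some classes of convex bodies}, Mathematika \textbf{57} (2011), 329--353.

\bibitem{Saroglou15} C. Saroglou, \emph{On the shape of a convex body with respect to its second projection body}, Adv. in Appl. Math. \textbf{67} (2015), 55--74.

\bibitem{Schneider67} R. Schneider, \emph{Zu einem Problem von Shephard \"uber die Projektionen konvexer K\"orper}, Math. Z. \textbf{101} (1967), 71--82.

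\bibitem{Schneider87} R. Schneider, \emph{Geometric inequalities for Poisson processes of convex bodies and cylinders}, Results Math. \textbf{11} (1987), 165--185.

\bibitem{SchneiderBook} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Shephard} G. C. Shephard, \emph{Shadow systems of convex sets}, Israel J. Math. \textbf{2} (1964), 229--236.

\end{thebibliography}

\end{document}
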